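\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Tjurina numbers beyond plane curves]{Minimal and constant Tjurina numbers of hypersurface singularities beyond plane curves}
\author{Claude}
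\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed topological formula for the minimal Tjurina number of a large family of surface singularities, which contains every convenient Newton nondegenerate singularity in $\C^3$ after a base change $z\mapsto z^N$. We also find topological classes of surface singularities, and Newton polyhedra in every dimension, on which the Tjurina number is constant, and we compute it.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\C\{x_1,\dots,x_n\}$ define an isolated hypersurface singularity. Its Milnor number $\mu$ depends only on the topology, while its Tjurina number
\[
\tau=\dim_\C\frac{\C\{x_1,\dots,x_n\}}{(F,\partial F/\partial x_1,\dots,\partial F/\partial x_n)}
\]
depends on the analytic type. This raises two problems. The first is to express the minimal Tjurina number $\tau_{\min}$ of a topological class by topological data. The second is to find the classes on which $\tau$ does not vary.
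\medskip

Most of the work on these problems concerns plane curves. Brian\c{c}on, Granger and Maisonobe \cite{BGM} computed $\tau_{\min}$ for the class of $x^a+y^b$. Closed formulas for branches were found in \cite{AABM,GH}, and Genzmer \cite{Gen} gave an algorithm for reduced curves. Classes with constant $\tau$ were found by Luengo and Pfister \cite{LP}, by Abreu and Hernandes \cite{AbH} and, for two branches, by Almir\'on and Hernandes \cite{AH}.
\medskip

Much less is known for surfaces. Let $p_g$ be the geometric genus, $g$ the sum of the genera of the exceptional curves of a good resolution, and $b$ the first Betti number of its dual graph. Wahl \cite[Cor.~2.9]{W85} proved in 1985 that
\begin{equation}\label{eq:wahl}
\tau\geq \mu-2p_g+2g+b,
\end{equation}
where the right-hand side is topological. He showed that the bound is attained for the class of $x^d+y^d+z^d$ and for a series of double points. Steenbrink \cite{Ste06} related the equality to the behaviour of $1$-forms, and gave examples where it holds and examples where it fails in a whole class. Almir\'on \cite[Question~2]{Alm} asked which singularities satisfy the equality. In any dimension, Ma and Zuo \cite{MZ} recently found the sharp upper bound for $\mu/\tau$, which does not give $\tau_{\min}$ for an individual class.
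\medskip

Our purpose is to solve both problems for large families in dimension two, and the second one for families in every dimension. For surfaces we assume a condition (R) on a resolution (Definition \ref{def:R}). It says that the fundamental cycle is the reduced exceptional divisor $E$, and that $\cO(E)$ is trivial where it has degree zero. Our main result, Theorem \ref{thm:min}, states that a Newton nondegenerate class in $\C^3$ whose toric resolution satisfies (R) has
\[
\tau_{\min}=\mu-2p_g+2g+b .
\]
This applies to every convenient Newton polyhedron after a substitution $z\mapsto z^N$. It then computes the generic Tjurina number by counting lattice points, as Kouchnirenko's theorem computes $\mu$ by volumes (Corollary \ref{cor:newton}). It also applies to weighted homogeneous types with pairwise coprime weights and large degree (Corollary \ref{cor:wh}).
\medskip

As in \cite{AH}, we read $\mu-\tau$ from the orders of differential forms. Section \ref{sec:res} recalls Wahl's description of this difference by logarithmic $1$-forms with extra poles along $E$. In Section \ref{sec:log} we show that, under (R), the leading term of such a form is a twisted differential on the exceptional curves. The obstruction to extending it by one more order is governed by a Kodaira--Spencer class. We prove that the obstruction is injective by degenerating each exceptional curve to a rational nodal curve.
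\medskip

If all exceptional curves are rational, there are no such differentials, and neither genericity nor nondegeneracy is needed (Theorem \ref{thm:const}). This gives topological classes with constant Tjurina number and with $\mu/\tau$ arbitrarily close to the optimal bound $3/2$. In Section \ref{sec:all} we construct Newton polyhedra in any number $n$ of variables for which \emph{every} germ has
\[
\tau=\sharp\Big\{\text{spectral numbers }\alpha:\ \tfrac{n-1}{2}<\alpha\leq\tfrac{n+1}{2}\Big\}
\]
(Theorem \ref{thm:all}). These approach the bound of Ma and Zuo in each dimension.
\medskip

We do not obtain a formula for all surface singularities. We finish by showing that a hypothesis like (R) is necessary for equality in \eqref{eq:wahl}, and by describing the cases that remain open.

\section{Resolutions of surface singularities}\label{sec:res}

Let $(X,0)$ be an isolated complete intersection singularity of dimension two, with $X$ a small Stein representative and $U=X\setminus\{0\}$. Its Tjurina number is the dimension of the base of its miniversal deformation. Let $\tX\to X$ be a good resolution, with reduced exceptional divisor $E=\sum_{v=1}^sE_v$. We write $g_v$ for the genus of $E_v$ and $K$ for the canonical cycle, which is integral. Laufer's formula \cite{Lau,Ste83} is
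\begin{equation}\label{eq:laufer}
\mu=12p_g+K^2+s-2g-b .
\end{equation}

By the \emph{topological class} of $X$ we mean all such germs with the same oriented link and the same Milnor number. The link determines the resolution graph up to blowing up \cite{Neu}. Hence, by \eqref{eq:laufer}, the numbers $g$, $b$ and $p_g$ are constant in the class.

\begin{defin}\label{def:R}
Let $E_0$ be the union of the curves $E_v$ with $E\cdot E_v=0$. The resolution \emph{satisfies} (R) if $E\cdot E_v\leq0$ for all $v$ and the line bundle $\cO(E)|_{E_0}$ is trivial.
\end{defin}

\begin{rem}\label{rem:R}
Condition (R) holds in each of the following cases.
\begin{enumerate}
\item[(a)] $E\cdot E_v\leq 0$ for all $v$, and $E_0$ is empty or a disjoint union of trees of rational curves. This depends only on the graph.
\item[(b)] Some function $z$ on $X$ vanishes to order exactly one along each $E_v$. Indeed, its divisor is $E+Z$ with $E\cdot E_v=-Z\cdot E_v\leq0$, and $z$ generates $\cO(-E)$ away from $Z$.
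\end{enumerate}
\end{rem}

\subsection{Local Euler characteristics}
For a coherent torsion-free sheaf $\cG$ on $\tX$, locally free on $U$, put
\[
e(\cG)=\dim H^0(U,\cG)/H^0(\tX,\cG)+h^1(\tX,\cG).
\]
This number is finite, and sections on $U$ are meromorphic along $E$. If $\cG'\subset\cG$ has quotient supported on $E$, the cohomology sequence gives
\begin{equation}\label{eq:add}
e(\cG')=e(\cG)+\chi(\cG/\cG').
\end{equation}
In particular, for a bundle of rank two and a cycle $Z$, Riemann--Roch gives
\begin{equation}\label{eq:twist}
e(\cG(-Z))=e(\cG)-Z\cdot(Z+K)+c_1(\cG)\cdot Z .
\end{equation}

\subsection{Tjurina number}
On the minimal resolution, with tangent sheaf $\Theta$, one has $\tau=h^1(\Theta)+10p_g+2K^2$ by \cite{W81,GL}, and all vector fields on $U$ extend. Blowing up a point raises $e(\Theta)$ by $2$ and lowers $K^2$ by $1$. So on every resolution
\begin{equation}\label{eq:tau}
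\tau=e(\Theta)+10p_g+2K^2 .
\end{equation}

Throughout we write
\[
\cF=\Omega^1_{\tX}(\log E),\qquad q=\dim H^0(U,\cF)/H^0(\tX,\cF).
\]
The next statement is a rearrangement of the computations in \cite{W85}.

\begin{proposition}\label{prop:formula}
We have
\[
\mu-\tau=2p_g-g-b-q-h^1(\cF).
\]
Moreover, $h^1(\cF)$ is the dimension of the increasing union of the spaces $H^0(\cF(jE)/\cF(-E))$, $j\geq0$.
\end{proposition}

\begin{proof}
Since $\Omega^1=\Theta(K)$, formula \eqref{eq:twist} gives $e(\Omega^1)=e(\Theta)+K^2$. Since $\cF/\Omega^1=\bigoplus\cO_{E_v}$, formula \eqref{eq:add} gives
\[
q+h^1(\cF)=e(\cF)=e(\Theta)+K^2+g-s .
\]
Now subtract \eqref{eq:tau} from \eqref{eq:laufer}. For the last assertion, note that $\det\cF=\cO(K+E)$, so that $\cF^\vee(K)=\cF(-E)$. By Serre duality, $H^1(\cF|_{(j+1)E})$ is dual to $H^0(\cF(jE)/\cF(-E))$. We conclude by the theorem on formal functions.
\end{proof}

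\section{Logarithmic differentials with poles}\label{sec:log}

Proposition \ref{prop:formula} leads us to study the leading terms of sections of $\cF(jE)$. Taking residues gives an exact sequence
\begin{equation}\label{eq:res}
0\to\bigoplus_v\Omega^1_{E_v}(jE)\to\cF(jE)|_E\to\bigoplus_v\cO_{E_v}(jE)\to0 .
\end{equation}
We put $\Pi_j=\bigoplus_vH^0(\Omega^1_{E_v}(jE))$.

\begin{lemma}\label{lem:res}
The equality $H^0(\cF(jE)|_E)=\Pi_j$ holds for $j=0$, and under {\rm(R)} it holds for all $j\geq0$. In particular, one always has $h^0(\cF|_E)=h^1(\cF|_E)=g$.
\end{lemma}

\begin{proof}
A section of $\cF|_{E_v}$ has a constant residue $c$ along $E_v$. At each node $p\in E_v$ of $E$ it has a residue $c_p$ along the other branch. These satisfy
\begin{equation}\label{eq:resthm}
c\,E_v^2+\sum_pc_p=0 .
\end{equation}
To see this, subtract $c\,dh/h$, where $h$ is a general meromorphic function of order one along $E_v$ and order zero along the other components, and apply the residue theorem on $E_v$.

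Let $\eta$ be a section of $\cF(jE)|_E$, with residues $r_v\in H^0(\cO_{E_v}(jE))$. If $j=0$, then \eqref{eq:resthm} says that $(\sum r_wE_w)\cdot E_v=0$ for all $v$. Thus all $r_v$ vanish, because the intersection form is negative definite.

Suppose that $j\geq1$ and that (R) holds. If $E_v\not\subset E_0$, then $r_v=0$ for degree reasons, and we put $c_v=0$. Choose a trivialization $\sigma$ of $\cO(E)|_{E_0}$, and write $r_v=c_v\sigma^j$ for $E_v\subset E_0$. Applying \eqref{eq:resthm} to $\sigma^{-j}\eta$, we get $(\sum c_wE_w)\cdot E_v=0$ for all $E_v\subset E_0$. This cycle is supported on $E_0$, so it is zero.

Finally, $\dim\Pi_0=g$, and $\chi(\cF|_E)=0$ by \eqref{eq:res}.
\end{proof}

The case $j=0$ is due to Wahl \cite{W85}. With Proposition \ref{prop:formula} it gives $h^1(\cF)\geq g$, and hence \eqref{eq:wahl}.

Assume (R) and let $j\geq1$. Consider the connecting map of
\[
0\to\cF((j-1)E)|_E\to\cF(jE)/\cF((j-2)E)\to\cF(jE)|_E\to0 .
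\]
Composing it with the residue, we obtain the \emph{obstruction map}
\[
\delta_j\colon\Pi_j\longrightarrow\bigoplus_vH^1\big(\cO_{E_v}((j-1)E)\big).
\]

\begin{proposition}\label{prop:crit}
If {\rm(R)} holds and $\delta_j$ is injective for all $j\geq1$, then $\tau=\mu-2p_g+2g+b$.
\end{proposition}

\begin{proof}
For $j\geq 1$, a section of $\cF(jE)$ or of $\cF(jE)/\cF(-E)$ induces a section of $\cF(jE)/\cF((j-2)E)$. Its restriction to $E$ therefore lies in $\ker\delta_j=0$, and we may replace $j$ by $j-1$. By descending induction, $q=0$ and $H^0(\cF(jE)/\cF(-E))=H^0(\cF|_E)$. Proposition \ref{prop:formula} and Lemma \ref{lem:res} give the result.
\end{proof}

\subsection{Obstruction maps of a nondegenerate surface}\label{sub:newton}

Let $\Gamma_+\subset\R^3_{\geq0}$ be a Newton polyhedron. We consider polynomials supported in $\Gamma_+$, of degree at most a fixed large number. The word \emph{general} refers to the Zariski topology on this space. We assume that the general $F$ has an isolated singularity at the origin.

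Fix a regular subdivision of the dual fan, and let $Y\to\C^3$ be the corresponding toric modification. A ray $\rho$ gives a divisor $D_\rho$, a primitive linear form $\ell_\rho$, and the number $d_\rho=\min\ell_\rho(\Gamma_+)$. Let $D$ be the sum of the compact $D_\rho$.

We recall the following from \cite{Oka}. For general $F$, the strict transform $\tX\subset Y$ of $\{F=0\}$ is transverse to the torus orbits. It is a good resolution with $E=\tX\cap D$, which we call a \emph{toric resolution}. It only meets those $D_\rho$ for which $\rho$ lies in a two-dimensional cone of the dual fan. We write $D_v,\ell_v,d_v$ for the data of the divisor containing $E_v$. If $g_v>0$, then $\ell_v$ defines a compact facet of $\Gamma_+$, and $E_v$ is a general member of the linear system of this polygon on the toric surface $D_v$.

We call a polynomial $G$ \emph{interior} if all its exponents $m$ satisfy $\ell_\rho(m)\geq d_\rho+1$ for every ray $\rho$. Such a $G$ defines a section of $\cO_Y(\tX-D)$. Its restriction to $E_v$ is a section of $N_{E_v/D_v}(-E)$. Let
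\[
\kappa_v(G)\in H^1(\Theta_{E_v}(-E))
\]
be its image under the connecting map of the normal sequence of $E_v\subset D_v$. Cup product with this class maps $H^0(\Omega^1_{E_v}(jE))$ to $H^1(\cO_{E_v}((j-1)E))$.

\begin{lemma}\label{lem:var}
Assume {\rm(R)} and let $G$ be interior. The strict transform $\tX_\lambda$ of $\{F+\lambda G=0\}$ has the same exceptional divisor $E$ and the same bundle $\cO(E)|_E$ as $\tX$. Up to the sign of $\lambda$, its obstruction maps are
\[
\delta_j(\lambda)=\delta_j(0)+\lambda\bigoplus_v\kappa_v(G).
\]
\end{lemma}

\begin{proof}
Cover $E$ by charts of $Y$ with coordinates $(s_1,s_2,f_\alpha)$, in which $\tX=\{f_\alpha=0\}$ and $D$ is $\{s_1=0\}$ or $\{s_1s_2=0\}$. Then $\tX_\lambda=\{f_\alpha+\lambda\gamma_\alpha=0\}$ with $\gamma_\alpha\in\cO(-D)$, which proves the first assertion. The field $\vartheta_\alpha=-\gamma_\alpha\,\partial/\partial f_\alpha$ is a section of $\Theta_Y(-\log D)(-D)$. The differences $\vartheta_{\alpha\beta}=\vartheta_\alpha-\vartheta_\beta$ are tangent to $\tX$, and give sections of $\Theta_{\tX}(-\log E)(-E)$.

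Near $E$, the surface $\tX_\lambda$ is the graph over $\tX$ of a function congruent to $-\lambda\gamma_\alpha$ modulo $\cO(-2E)$. This identifies $\tX_\lambda$ with $\tX$ in each chart. On an overlap, the two identifications differ by an automorphism. Modulo $\cO(-2E)$, it sends a function $h$ to $h+\lambda\vartheta_{\alpha\beta}(h)$, and it multiplies a local equation $s$ of a component of $E$ by $1+\lambda\vartheta_{\alpha\beta}(s)/s$. Hence it acts on $\cF(jE)/\cF((j-2)E)$ as $1+\lambda L_{\vartheta_{\alpha\beta}}$, where $L$ is the Lie derivative, and it acts trivially on the two graded pieces. So $\delta_j(\lambda)\eta-\delta_j(0)\eta$ is represented by the residue of the cocycle $\lambda L_{\vartheta_{\alpha\beta}}\eta$.

This residue can be computed at a general point of $E_v=\{s=0\}$, with coordinates $(s,y)$. Write
\[
\eta=s^{-j}a(y)\,dy,\qquad \vartheta_{\alpha\beta}=s\,(u\,\partial_y+u'\,s\partial_s).
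\]
Then $L_{\vartheta_{\alpha\beta}}\eta=\vartheta_{\alpha\beta}(s^{-j}a)\,dy+s^{-j}a\,d(su)$, whose residue is $s^{1-j}au$. This is the contraction of $\eta$ with $su\,\partial_y$. On $D_v$, the fields $-\vartheta_\alpha$ induce local lifts of $G|_{E_v}$ to $\Theta_{D_v}(-D)$. Thus the cocycle $su\,\partial_y$ represents $\kappa_v(G)$ up to sign.
\end{proof}

Next we check that there are enough interior polynomials.

\begin{lemma}\label{lem:mon}
Assume {\rm(R)} and let $g_v>0$. Then there is an interior monomial whose exponent $m$ satisfies $\ell_v(m)=d_v+1$.
\end{lemma}

\begin{proof}
The sheaf $\cO(K)|_E$ contains $\Omega^1_{E_v}(-E)$ as the subsheaf of sections vanishing on the other components. This subsheaf has a nonzero section, since $g_v>0$ and $\cO_{E_v}(-E)$ is trivial or of positive degree. As $-E$ is nef, the generalized Grauert--Riemenschneider theorem gives $H^1(\tX,\cO(K-E))=0$. Hence some holomorphic $2$-form on $\tX$ does not vanish along $E_v$.

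Since $H^1(Y,\cO(K_Y))=0$ over a Stein neighbourhood of the origin, this form is the residue of a section of $\cO(K_Y+\tX)$. These sections are generated by the forms
\[
\frac{G}{F}\,\frac{dx\wedge dy\wedge dz}{xyz},
\]
with $G$ an interior monomial. One of them does not vanish along $D_v$, and its exponent satisfies $\ell_v(m)=d_v+1$.
\end{proof}

The key step is the following lemma. It uses the classical fact that smoothing a node acts on differentials, to leading order, by a form of rank one. We also need that the linear system of a lattice polygon contains an integral rational curve which avoids the torus fixed points, and whose singularities are nodes lying in the torus; see \cite{Tyo,LT}.

\begin{lemma}\label{lem:nodal}
Let $S$ be a smooth projective toric surface, and let $\cH$ be the globally generated line bundle of a lattice polygon with $p\geq1$ interior lattice points. Let $\cL$ be a line bundle whose restriction to a general $C\in|\cH|$ is trivial or of negative degree. Let $\gamma\in H^0(\cH\otimes\cL^{-1})$ have no zero in the torus, and let $\kappa_C\in H^1(\Theta_C\otimes\cL^{-1})$ be the coboundary of $\gamma|_C$. Then, for each $j\geq1$ and general $C$, the cup product
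\[
\kappa_C\colon H^0(C,\Omega^1_C\otimes\cL^j)\longrightarrow H^1(C,\cL^{j-1})
\]
is injective.
\end{lemma}

\begin{proof}
By Serre duality, we must show that the pairing $\langle\kappa_C,\alpha\beta\rangle$ between $\alpha\in H^0(\Omega^1_C\otimes\cL^j)$ and $\beta\in H^0(\Omega^1_C\otimes\cL^{1-j})$ has no left kernel. Let $C_0=\{f_0=0\}\in|\cH|$ be a rational nodal curve as above, with nodes $P_1,\dots,P_p$. Take a general $h\in H^0(\cH)$ and put $C_t=\{f_0+th=0\}$. The required property is constructible, so it is enough to prove it for small $t\neq0$.

Let $\omega$ be the relative dualizing sheaf of the family over a small disc. The direct images of $\omega\otimes\cL^j$ and $\omega\otimes\cL^{1-j}$ are torsion-free, hence free. Bases of them restrict to bases of the spaces of sections on $C_t$ for small $t\neq0$. On $C_0$ they restrict to linearly independent sections, which span spaces $A$ and $B$.

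Evaluation at the nodes gives maps $A\to\C^p$ and $B\to\C^p$. A section of $\omega_{C_0}\otimes\cL^k$ vanishing at all nodes is a section of $\Omega^1_{\mathbb{P}^1}\otimes\cL^k$ on the normalization. Since $\deg\cL^j\leq0$, the map $A\to\C^p$ is injective. Put $c=\deg\cL^{1-j}\geq0$. If $c>0$, then $\dim B=p-1+c$ and the kernel of $B\to\C^p$ has dimension at most $c-1$. If $c=0$, then $\cL^{1-j}$ is trivial on the general $C_t$, so $\dim B=p$ and the kernel is zero. In both cases $B\to\C^p$ is surjective.

We now compute the pairing as $t\to0$. It is a fixed multiple of $\int_{C_t}\bar\partial\zeta\cdot\alpha\beta$, where $\zeta$ is a $C^\infty$ lift of $\gamma|_{C_t}$ to $\Theta_S\otimes\cL^{-1}$. Near $P_i$, trivialize $\cL$ and choose coordinates with $f_0/h=xy$. Then $C_t=\{xy=-t\}$ and $\alpha\beta=Q(x,y)(dx/x)^2$, with $Q$ holomorphic. With $\gamma'=\gamma/h$, there are two holomorphic lifts on the annulus $C_t$:
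\[
\zeta_1=\frac{\gamma'}{y}\,\partial_x,\qquad \zeta_2=\frac{\gamma'}{x}\,\partial_y,\qquad
\zeta_1-\zeta_2=-\frac{\gamma'}{t}\,(x\partial_x-y\partial_y).
\]
Choose $\zeta$ equal to $\zeta_1$ near the end $|y|=\varepsilon$ of the annulus and to $\zeta_2$ near the end $|x|=\varepsilon$. Outside these annuli the family is smooth, also at $t=0$, and we can choose $\zeta$ there to depend smoothly on $t$. That part of the integral is bounded. By Stokes' theorem, the annulus contributes, up to sign,
\[
\frac1t\oint\gamma'Q\,\frac{dx}{x}=\frac{2\pi i}{t}\,\gamma'(P_i)\,Q(P_i)+O(1).
\]
Therefore $t\langle\kappa_{C_t},\alpha\beta\rangle$ tends to $\sum_ic_i\,\alpha(P_i)\beta(P_i)$, where every $c_i$ is nonzero because $\gamma(P_i)\neq0$. This pairing on $A\times B$ has no left kernel, since $A$ injects into $\C^p$ and $B$ surjects onto it. The same then holds for small $t\neq0$.
\end{proof}

\section{The Tjurina number for surfaces}\label{sec:surf}

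We can now combine the previous sections. We begin with the case in which the obstruction maps play no role.

\begin{theorem}\label{thm:const}
Let $X$ be an isolated complete intersection surface singularity with a good resolution that satisfies {\rm(R)} and has only rational exceptional curves. Then
\[
\tau=\mu-2p_g+b=\frac{5\mu+K^2+s+5b}{6}.
\]
In particular, in case {\rm(a)} of Remark \ref{rem:R}, the Tjurina number is constant in the topological class of $X$.
\end{theorem}

\begin{proof}
The bundles $\Omega^1_{E_v}(jE)$ have negative degree, so $\Pi_j=0$ for all $j\geq1$. Apply Proposition \ref{prop:crit} and \eqref{eq:laufer}.
\end{proof}

\begin{ex}
Take $d\geq3$ lines $l_i=0$ in $\mathbb{P}^2$ with only double points, and a form $G$ of degree $d+1$ that vanishes at none of these points. One blow-up resolves $l_1\cdots l_d+G=0$. The divisor $E$ is the union of the lines, and $E\cdot E_v=-1$. We have $b=\binom{d-1}{2}$ and, as for every superisolated singularity with $\binom d2$ nodes in its tangent cone (see \cite{Alm}),
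\[
\mu=(d-1)^3+\binom d2,\qquad p_g=\binom d3 .
\]
So every member of this topological class has
\[
\tau=\frac{d(d-1)(2d-1)}{3}.
\]
For $d=3$ we recover $\tau=10$ for the cusp $T_{4,4,4}$. As $d\to\infty$, the quotient $\mu/\tau$ tends to $3/2$, the sharp bound of \cite{MZ}.
\end{ex}

We come to the main result.

\begin{theorem}\label{thm:min}
Let $\Gamma_+\subset\R^3_{\geq0}$ be a Newton polyhedron whose general member has an isolated singularity and a toric resolution satisfying {\rm(R)}. Then the general member has
\[
\tau=\mu-2p_g+2g+b,
\]
and this is the minimal Tjurina number in its topological class.
\end{theorem}

\begin{proof}
By \eqref{eq:wahl}, the right-hand side is a lower bound in the whole class. By semicontinuity of $\tau$, it suffices to attain it at one polynomial in the open set of Subsection \ref{sub:newton}.

For each $v$ with $g_v>0$, choose a monomial $G_v$ as in Lemma \ref{lem:mon}. As a section of $\cO_Y(\tX-D)$, it has no zero in the open torus of $D_v$. Apply Lemma \ref{lem:nodal} with $S=D_v$, $\cH=\cO(\tX)|_{D_v}$ and $\cL=\cO(D)|_{D_v}$. Since there are countably many pairs $(v,j)$, we can choose $F$ so that $\kappa_v(G_v)$ is injective on $H^0(\Omega^1_{E_v}(jE))$ for all of them. Each injectivity is an open condition on the interior polynomial. So there is a linear combination $G$ of the $G_v$ for which all the maps $\kappa_v(G)$ are injective.

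Rational components contribute nothing to $\Pi_j$. Thus $\bigoplus_v\kappa_v(G)$ is injective on $\Pi_j$ for every $j\geq1$. By Lemma \ref{lem:var}, for each $j$ the map $\delta_j(\lambda)$ is injective for all but finitely many $\lambda$. Also, $F+\lambda G$ stays in our open set for all but finitely many $\lambda$. For $\lambda$ outside a countable set, Proposition \ref{prop:crit} applies to $F+\lambda G$.
\end{proof}

Recall that $\Gamma_+$ is convenient if it meets all coordinate axes. In that case $\mu$ is Kouchnirenko's Newton number \cite{Kou}.

\begin{corollary}\label{cor:newton}
Let $\Gamma_+$ be convenient, and suppose that the primitive normal of each compact facet has third coordinate $1$. Then the general member has the minimal Tjurina number of its class, and
\[
\tau_{\min}=\mu-2\,\sharp\big(\Z^3_{>0}\setminus\Gamma_+\big)-\sharp\{m\in\Z^3_{>0}:\ m\text{ lies on an edge of }\Gamma_+\}.
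\]
Every convenient polyhedron satisfies the hypothesis after the substitution $z\mapsto z^N$, where $N$ is any common multiple of the third coordinates of the primitive normals of its compact facets.
\end{corollary}

\begin{proof}
The rays of the dual fan are generated by $(1,0,0)$, $(0,1,0)$ and vectors with third coordinate $1$. A two-dimensional cone containing one of the first two is regular. Subdivide each of the others by all lattice points on the segment joining its generators. The resulting cones are regular, and we complete them to a regular subdivision without subdividing them further. Then $z$ has order one along every $E_v$, so (R) holds by Remark \ref{rem:R}.

Among the points of $\Z^3_{>0}$, the number $p_g$ counts those outside the interior of $\Gamma_+$, the number $g+b$ counts those on its boundary, and $g$ counts those in the relative interior of a facet \cite{MeT,Oka,Sai}. So the formula is that of Theorem \ref{thm:min}. Finally, the substitution turns a normal $(w_1,w_2,w_3)$ into $(Nw_1/w_3,Nw_2/w_3,1)$.
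\end{proof}

\begin{ex}
If $c$ is a common multiple of $a$ and $a'$, the class of $x^a+y^{a'}+z^c$ has
\[
\tau_{\min}=(a-1)(a'-1)(c-1)-2\,\sharp\Big\{(i,j,k)\in\Z^3_{>0}:\ \frac ia+\frac j{a'}+\frac kc<1\Big\}.
\]
For $x^d+y^d+z^{kd}$ this is $(d-1)^2(kd-1)-2k\binom d3+2\binom{d-1}2$. The case $k=1$ is Wahl's value $(2d-3)(d+1)(d-1)/3$ from \cite[Ex.~4.7]{W85}.
\end{ex}

A weighted homogeneous surface singularity has a star-shaped graph \cite{OW}. Let $-b_0$ be the self-intersection of the central curve and $r$ the number of arms.

\begin{corollary}\label{cor:wh}
Consider an isolated weighted homogeneous singularity in $\C^3$ with weights $w=(w_1,w_2,w_3)$ and degree $d$. If $b_0>r$, then
\[
\tau_{\min}=\mu-2\,\sharp\{m\in\Z^3_{>0}:\ \langle w,m\rangle<d\},
\]
and the general semi-weighted homogeneous germ of this type attains it. This holds in particular if the weights are pairwise coprime and $d>3w_1w_2w_3$.
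\end{corollary}

\begin{proof}
The curves on the arms are rational with self-intersection at most $-2$, so we are in case (a) of Remark \ref{rem:R}. Here $b=0$, and $p_g-g$ is the number of lattice points in the formula. If $g=0$, apply Theorem \ref{thm:const}. If $g>0$, the Newton polyhedron of a general weighted homogeneous polynomial has exactly one compact facet. Subdividing the two-dimensional cones minimally, the toric resolution is the star-shaped one. So Theorem \ref{thm:min} applies, and semicontinuity passes the result to the general semi-weighted homogeneous germ.

For pairwise coprime weights, the orbits with nontrivial stabilizer lie on the coordinate axes, so $r\leq3$. On the other hand, $b_0\geq d/(w_1w_2w_3)$ by \cite{OW}.
\end{proof}

\section{The Tjurina number in every dimension}\label{sec:all}

Let $\Gamma_+\subset\R^n_{\geq0}$ be a convenient Newton polyhedron, with $n\geq2$. Let $\Gamma^j_+$ be its intersection with the space $\R^j$ of the first $j$ coordinates.

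\begin{defin}
We say that $\Gamma_+$ is a \emph{unimodular tower} if, for $2\leq j\leq n$, each compact facet of $\Gamma^j_+$ projects onto a unimodular simplex of $\R^{j-1}$, and the last coordinates of its vertices are even.
\end{defin}

Such a facet has an equation
\begin{equation}\label{eq:facet}
w_1m_1+\dots+w_{j-1}m_{j-1}+m_j=d,\qquad w_i\in\Z_{>0},\quad d\in2\Z .
\end{equation}
Its only lattice points are its vertices. Hence every $F$ with Newton polyhedron $\Gamma_+$ is nondegenerate, and so are its restrictions $F_j$ to $\C^j$.

We recall some facts about $M=\Omega^n/dF\wedge\Omega^{n-1}$. It is isomorphic to the Milnor algebra, so $\tau$ is the dimension of the kernel of multiplication by $F$ on $M$. It has a decreasing filtration $V$, and $\dim\Gr_V^\alpha M$ is the multiplicity of the spectral number $\alpha\in(0,n)$.
\begin{enumerate}
\item We have $F\cdot V^\alpha\subset V^{\alpha+1}$. The space $\Gr_V^\alpha M$ is the Hodge graded piece of index $\lfloor n-\alpha\rfloor$ of the generalized $e^{-2\pi i\alpha}$-eigenspace of the vanishing cohomology. Up to a nonzero constant, $F$ induces the logarithm $N$ of the unipotent monodromy. The weight filtration is that of $N$, centred at $n$ for the eigenvalue $1$ and at $n-1$ otherwise \cite{SS}.
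\item Under the residue pairing, the orthogonal of $V^{>\alpha}$ is $V^{n-\alpha}$ \cite[Ch.~10]{Her}.
\item For convenient nondegenerate $F$, the filtration $V$ is the Newton filtration, and $dF\wedge$ is strict for it \cite{Kou,Sai}.
\end{enumerate}

To make (3) explicit, let $\nu$ be the Newton order, equal to $1$ on the compact faces, and let $\theta_i=x_i\partial/\partial x_i$. Let $I_\alpha$ (respectively $J_\alpha$) be the ideal generated by the monomials divisible by all the variables and with $\nu>\alpha$ (respectively $\nu\geq\alpha$). Define $I_{\alpha,i}$ and $J_{\alpha,i}$ in the same way, without requiring divisibility by $x_i$. Write $n$-forms as multiples of $dx_1\wedge\dots\wedge dx_n/(x_1\cdots x_n)$. Then $V^{>\alpha}$ is the image of $I_\alpha$, and
\begin{equation}\label{eq:gr}
\Gr_V^{\alpha+1}M=J_{\alpha+1}\Big/\Big(I_{\alpha+1}+\sum_i\theta_iF\cdot J_{\alpha,i}\Big).
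\end{equation}

\begin{lemma}\label{lem:tate}
Let the Newton polyhedron of $F$ be a unimodular tower, and let $\beta\in\frac12\Z$ with $\beta\geq\frac{n-1}2$. Then $F\colon\Gr_V^\beta M\to\Gr_V^{\beta+1}M$ is surjective. It is bijective if $\beta=\frac{n-1}2$.
\end{lemma}

\begin{proof}
By \cite[Thm.~4.3]{MT}, the class of the cohomology of the Milnor fibre, as a Hodge structure with monodromy, is an integral combination of Tate twists of the classes of two varieties for each compact face $\gamma$. These are $\{F_\gamma=0\}$ in the torus of the affine span of $\gamma$, with trivial action, and $\{F_\gamma=1\}$ in the torus of its linear span.

Here $\gamma$ is a unimodular simplex. So the first variety is a complement of hyperplanes. The second is a cyclic cover of $\{\sum y_i=1,\ y_i\neq0\}$, induced by a cover of the torus, and the monodromy generates the deck group. Its eigenspaces for $\pm1$ are thus direct summands of the compactly supported cohomology of $\{\sum u_i^2=1,\ u_i\neq0\}$. By inclusion and exclusion on affine quadrics, this cohomology has only Hodge types $(p,p)$.

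The vanishing cohomology lies in a single degree, so its eigenspaces for $\pm1$ have only types $(p,p)$. By (1), for $\alpha\in\frac12\Z$ the space $\Gr^\alpha_VM$ is then the weight graded piece lying $n-2\alpha$ above the centre. The operator $N$ maps this piece onto the next one when $n-2\alpha\leq1$, and bijectively when $n-2\alpha=1$.
\end{proof}

\begin{theorem}\label{thm:all}
Every $F\in\C\{x_1,\dots,x_n\}$ whose Newton polyhedron is a unimodular tower has
\[
\tau=\sharp\Big\{\text{spectral numbers }\alpha:\ \tfrac{n-1}{2}<\alpha\leq\tfrac{n+1}{2}\Big\},
\]
counted with multiplicity. In particular, $\tau$ depends only on the polyhedron. It is minimal among all singularities in $n$ variables with the same spectrum.
\end{theorem}

\begin{proof}
Fix $\beta=\frac{n-1}2$. We prove by induction on $j\leq n$ that the ideals of $F_j$ satisfy
\begin{equation}\label{eq:ind}
I_{\beta+1}=F_jI_\beta+\sum_i\theta_iF_j\cdot I_{\beta,i},\qquad
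J_{\beta+1}=F_jJ_\beta+\sum_i\theta_iF_j\cdot J_{\beta,i}.
\end{equation}
This is clear for $j=1$. For $j\geq2$, Lemma \ref{lem:tate} applied to $F_j$ and \eqref{eq:gr} give
\begin{equation}\label{eq:G}
J_{\beta+1}=F_jJ_\beta+\sum_i\theta_iF_j\cdot J_{\beta,i}+I_{\beta+1}.
\end{equation}
So the second equality in \eqref{eq:ind} follows from the first.

Write $z=x_j$ and $f=F_{j-1}$, and mark the ideals of $f$ with a prime. By Nakayama's lemma, it is enough to show that $I_{\beta+1}$ is equal to its subideal
\[
R=F_jI_\beta+\sum_i\theta_iF_j\cdot I_{\beta,i}+zI_{\beta+1}.
\]
In \eqref{eq:facet}, the number $(\beta+1)d$ is an integer and the coefficient of $m_j$ is $1$. Hence a monomial $u$ has $\nu(zu)>\beta+1$ exactly when $\nu(u)\geq\beta+1$. Distinguishing whether $z$ divides $u$, we get
\[
I_{\beta+1}=zJ_{\beta+1}+zJ'_{\beta+1}.
\]

Multiplication by $z$ strictly increases $\nu$. So multiplying \eqref{eq:G} by $z$ gives $zJ_{\beta+1}\subset R$. By induction, an element of $J'_{\beta+1}$ has the form $h=fa+\sum_{i<j}\theta_if\cdot a_i$, with $a\in J'_\beta$ and $a_i\in J'_{\beta,i}$. Then
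\[
zh=\Big(F_j\,za+\sum_{i<j}\theta_iF_j\cdot za_i\Big)-z\Big((F_j-f)a+\sum_{i<j}\theta_i(F_j-f)\cdot a_i\Big).
\]
The first bracket lies in $R$. The second lies in $J_{\beta+1}$, because $z$ divides $F_j-f$. Thus $zh\in R$, and \eqref{eq:ind} is proved.

For $j=n$ we obtain $F\cdot V^{>\beta}=V^{>\beta+1}$. Taking orthogonals by (2), the preimage of $V^{\beta+1}$ under multiplication by $F$ is $V^\beta$. By Lemma \ref{lem:tate}, $F$ is injective on $\Gr^\beta_VM$. So the kernel of $F$ lies in $V^{>\beta}$, and
\[
\tau=\dim V^{>\beta}-\dim V^{>\beta+1}.
\]
For an arbitrary isolated singularity, (1) shows that $\tau$ is at least this difference.
\end{proof}

Let $H_n(t)$ be the volume of $\{u\in[0,1]^n:\sum u_i\leq t\}$, and put $c_n=H_n(\frac{n+1}2)-H_n(\frac{n-1}2)$. Ma and Zuo \cite{MZ} proved that $\mu/\tau<1/c_n$, and that this bound is sharp. We show that it is approached by polyhedra on which $\tau$ is constant.

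\begin{corollary}
For every $n\geq2$ there is a sequence of unimodular towers along which $\mu/\tau$ tends to $1/c_n$.
\end{corollary}

\begin{proof}
We use the standard staircase triangulations of prisms. Start with $\Gamma^1_+=[a_1,\infty)$. Suppose that $\Gamma^j_+$ has been built. It is the epigraph of a convex function $\varphi$ on $\R^{j-1}_{\geq0}$, whose bounded domains of linearity are unimodular simplices $\sigma$. The function $t(m,k)=\max(0,\varphi(m)-k)$ is convex on $\R^j_{\geq0}$. Its domains of linearity are $\Gamma^j_+$ and the prisms $P_\sigma=\{m\in\sigma,\ 0\leq k\leq\varphi(m)\}$.

Label the vertices $m$ of the simplices by distinct integers $0\leq\iota(m)<A$. Lift each lattice point $(m,k)$ of the prisms to the height
\[
2\big(Lt+At^2+\iota(m)t\big),\qquad t=t(m,k).
\]
For a large integer $L$, the lower convex hulls over the prisms and the zero function on $\Gamma_+^j$ glue to a convex function. Let $\Gamma^{j+1}_+$ be its epigraph.

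All lattice points of $P_\sigma$ lie over vertices of $\sigma$. The heights are strictly convex along each such column, and no two vertical unit segments have the same slope. So a maximal cell has one vertex in each column, except for one column where it has two consecutive ones. It is therefore unimodular, and $\Gamma_+^{j+1}$ is a unimodular tower.

As $L\to\infty$, the new function divided by $2L$ tends uniformly to $t$. Let $a_i$ be the intercepts on the axes. Taking $a_1$ and the successive $L$ large, we obtain towers in which all $a_i\to\infty$ and $\nu(m)/\sum(m_i/a_i)\to1$ uniformly. By \cite{Sai}, the generating function of the spectrum is
\[
\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}(1-T)^{|S|}\sum_{m\in\Z_{\geq0}^S}T^{\nu(m)} .
\]
After division by $a_1\cdots a_n$, only $S=\{1,\dots,n\}$ contributes in the limit. So the number of spectral numbers $\alpha\leq u$, divided by $a_1\cdots a_n$, tends to
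\[
\frac1{n!}\sum_{0\leq k\leq u}(-1)^k\binom nk(u-k)^n=H_n(u).
\]
Theorem \ref{thm:all} now gives $\tau/\mu\to c_n$.
\end{proof}

\subsection{Remarks on more general surface singularities}

We return to dimension two. The formula of Theorem \ref{thm:min} cannot hold without a bound on the numbers $E\cdot E_v$.

\begin{proposition}\label{prop:conv}
For every isolated complete intersection surface singularity and every good resolution,
\[
\tau\geq\mu-2p_g+g+b+\sum_v\max\{0,\ g_v-1+E\cdot E_v\}.
\]
\end{proposition}

\begin{proof}
In the exact sequence
\[
0\to H^0(\cF|_E)\to H^0(\cF(E)/\cF(-E))\to H^0(\cF(E)|_E)\to H^1(\cF|_E),
\]
the first and last spaces have dimension $g$ by Lemma \ref{lem:res}. So the second has dimension at least $\dim\Pi_1$. Apply Proposition \ref{prop:formula}, and Riemann--Roch on each $E_v$.
\end{proof}

For a weighted homogeneous type, the central curve has $E\cdot E_v=r-b_0$. So equality in \eqref{eq:wahl} holds for the general germ if $b_0\geq r+1$, and it holds for no member of the topological class if $b_0\leq r-2$. An example of the latter is $x^2+y^3+z^7$. This decides whether Wahl's bound is attained for every weighted homogeneous type with $b_0\notin\{r-1,r\}$.

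Some types with $b_0=r$ are covered by Corollary \ref{cor:newton}. We do not know whether the triviality of $\cO(E)|_{E_0}$ can be dropped from Theorem \ref{thm:min}, which would cover all of them. Equality can also occur when the fundamental cycle is not reduced: Steenbrink \cite{Ste06} gives an example with $g=b=0$, $p_g=39$, $\mu=324$ and $\tau=246$. For such graphs the degrees of $\Omega^1_{E_v}(jE)$ grow with $j$, and Proposition \ref{prop:crit} does not apply. A formula for $\tau_{\min}$ in this case remains open, already for $x^a+y^{a'}+z^c$ with pairwise coprime exponents.

\begin{thebibliography}{99}

\bibitem{AbH} M. O. R. de Abreu and M. E. Hernandes, \emph{On the analytic invariants and semiroots of plane branches}, J. Algebra 598 (2022), 284--307.

\bibitem{AABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco and A. Melle-Hern\'andez, \emph{The minimal Tjurina number of irreducible germs of plane curve singularities}, Indiana Univ. Math. J. 70 (2021), 1211--1220.

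\bibitem{Alm} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, Math. Nachr. 295 (2022), 1254--1263; arXiv:1910.12843.

\bibitem{AH} P. Almir\'on and M. E. Hernandes, \emph{The Tjurina number of a plane curve with two branches and high intersection multiplicity}, Math. Z. 312 (2026); arXiv:2501.12836.

\bibitem{BGM} J. Brian\c{c}on, M. Granger and Ph. Maisonobe, \emph{Le nombre de modules du germe de courbe plane $x^a+y^b=0$}, Math. Ann. 279 (1988), 535--551.

\bibitem{Gen} Y. Genzmer, \emph{The Saito vector field of a germ of complex plane curve}, arXiv:2403.06587.

\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. 373 (2020), 3693--3707.

\bibitem{GL} G.-M. Greuel and E. Looijenga, \emph{The dimension of smoothing components}, Duke Math. J. 52 (1985), 263--272.

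\bibitem{Her} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151, 2002.

\bibitem{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem{LT} L. Lang and I. Tyomkin, \emph{A note on the Severi problem for toric surfaces}, Math. Ann. 385 (2023); arXiv:2007.11550.

\bibitem{Lau} H. B. Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. 30, Part 1 (1977), 45--49.

\bibitem{LP} I. Luengo and G. Pfister, \emph{Normal forms and moduli spaces of curve singularities with semigroup $\langle 2p,2q,2pq+d\rangle$}, Compositio Math. 76 (1990), 247--264.

\bibitem{MZ} H. Ma and H. Zuo, \emph{The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757.

\bibitem{MT} Y. Matsui and K. Takeuchi, \emph{Motivic Milnor fibers and Jordan normal forms of Milnor monodromies}, Publ. Res. Inst. Math. Sci. 50 (2014), 207--226; arXiv:1202.5076.

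\bibitem{MeT} M. Merle and B. Teissier, \emph{Conditions d'adjonction, d'apr\`es Du Val}, Lecture Notes in Math. 777 (1980), 229--245.

\bibitem{Neu} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem{Oka} M. Oka, \emph{On the resolution of the hypersurface singularities}, Adv. Stud. Pure Math. 8 (1987), 405--436.

\bibitem{OW} P. Orlik and P. Wagreich, \emph{Isolated singularities of algebraic surfaces with $\C^*$ action}, Ann. of Math. 93 (1971), 205--228.

\bibitem{Sai} M. Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. 281 (1988), 411--417.

\bibitem{SS} J. Scherk and J. H. M. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. 271 (1985), 641--665.

\bibitem{Ste83} J. H. M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 513--536.

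\bibitem{Ste06} J. H. M. Steenbrink, \emph{Adjunction conditions for 1-forms on surfaces in projective three-space}, London Math. Soc. Lecture Note Ser. 324 (2006); arXiv:math/0411405.

\bibitem{Tyo} I. Tyomkin, \emph{On Severi varieties on Hirzebruch surfaces}, Int. Math. Res. Not. (2007); arXiv:math/0607807.

\bibitem{W81} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

\bibitem{W85} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.

\end{thebibliography}

\end{document}
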